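\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\title{Uniqueness of the largest $s$-distance binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $s\ge3$ and all sufficiently large $n$, the largest family in $\{-1,1\}^n$ with at most $s$ Hamming distances is unique up to isometry. It has $\binom ns+\binom n{s-2}+\cdots$ vectors. For $s=3$ uniqueness holds for all $n\ge25$, and at $n=24$ the other largest families are exactly the halves of the extended Golay code.
\end{abstract}

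\section{Introduction}

A family $\F\subseteq\{-1,1\}^n$ is an \emph{$s$-distance set} if at most $s$ Hamming distances occur between its distinct members. The \emph{standard family} consists of the vectors in which the number of $1$'s is one of $s,s-2,s-4,\ldots$. Its distances are $2,4,\ldots,2s$, and its size is
\[
b_s:=\binom ns+\binom n{s-2}+\cdots=\sum_{j=0}^s\binom{n-1}j .
\]
A folklore conjecture \cite[Conjecture 1.1]{DHY} says that no $s$-distance set is larger when $s\ge2$ is fixed and $n$ is large.

Barg and Musin \cite{BM} and Musin and Nozaki \cite{MN} verified the bound for $s\le4$ in finite ranges of $n$. Barg, Glazyrin, Kao, Lai, Tseng and Yu \cite{BG} proved it for $s=2$ and $n\ge6$. Recently Djaljapayan, Huang and Yu \cite{DHY} proved it for $s=3$ and $n\ge24$.

Equality has been understood when the distances are prescribed in advance. Dong, Gao, Liu, Ouyang and Zhou \cite{Dong} showed that a fixed distance set other than $\{2,4,\ldots,2s\}$ loses a constant factor. For the distances $2,4,\ldots,2s$ and $n\ge2s+3$, a theorem of Frankl \cite{Frankl} implies that every largest family is isometric to the standard one; see Zhu and Tian \cite[Theorem 2.3]{ZT}. These results do not cover distances that grow with $n$.

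Question 7.1 of \cite{DHY} asks whether the standard family is eventually the only largest $3$-distance set, and from which length on. We prove eventual uniqueness for every $s\ge3$, and find the exact length for $s=3$.

\begin{theorem}\label{main}
For every $s\ge3$ there is $n_0(s)$ such that, for $n\ge n_0(s)$, every $s$-distance set $\F\subseteq\{-1,1\}^n$ with $|\F|\ge b_s$ is isometric to the standard family.
\end{theorem}

In particular the conjectured bound holds. By a \emph{Golay half} we mean a family containing one vector from each antipodal pair of an isometric copy of the extended Golay code. It has length $24$, distances $8,12,16$, and size $2048=24+\binom{24}3$.

\begin{theorem}\label{three}
Let $n\ge24$, and let $\F\subseteq\{-1,1\}^n$ be a $3$-distance set of size $n+\binom n3$. Then $\F$ is isometric to the standard family, or $n=24$ and $\F$ is a Golay half. Thus the least possible $n_0(3)$ is $25$.
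\end{theorem}

Our starting point is the coordinate pairing of \cite{DHY}. In Section \ref{tools} we show that equality in it lets us pass from $s$ distances to a similar linear structure for $s-1$. Sections \ref{far} and \ref{near} prove Theorem \ref{main} for $s\ge4$, according to the size of the distance sum. Sections \ref{secthree} and \ref{last} prove Theorem \ref{three}. Section \ref{end} describes what remains open.

\section{Isotropic subspaces and a descent}\label{tools}

Throughout, $n\ge4s$ and $\F$ is an $s$-distance set of size $N\ge b_s$. By the remarks in \cite[Sections 2, 3 and 7]{DHY}, it has exactly $s$ distances $d_1<\dots<d_s$, they are even, and $\sum d_i\le s(n+2)/2$. By Frankl's theorem, to show that $\F$ is standard it suffices to show that $d_i=2i$ for all $i$. Put $\alpha_i=n-2d_i$. We use two further known results.

\begin{lemma}[{\cite[Theorem 2.5]{MN}}]\label{lrs}
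If $N\ge2\sum_{j<s}\binom nj$, then each $L_i=\prod_{j\ne i}\frac{n-\alpha_j}{\alpha_i-\alpha_j}$ is an integer.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.4]{BDKS}}]\label{neg}
For $\beta>0$, a set of unit vectors in $\mathbb R^n$ whose mutual inner products take at most $k$ values outside $[-1,-\beta]$ has size $O_{\beta,k}(n^k)$. Hence $\alpha_s\ge-o(n)$ for fixed $s$.
\end{lemma}

Write $A+B$ for symmetric difference and $\chi_A=\prod_{i\in A}x_i$. Functions on the cube are multilinear polynomials $f=\sum f[A]\chi_A$, and we make the $\chi_A$ orthonormal. Let $W_l$ be the span of the $\chi_A$ with $|A|=l$, and $f_l$ the component of $f$ in $W_l$. Define $W_{\le l}$ and $f_{\le l}$ likewise. For $w\in\mathbb R^\F$ put $\hat w[A]=\sum_{x\in\F}w(x)\chi_A(x)$, so that $\langle f,\hat w\rangle=\sum_\F fw$.

Define $K_l$ by $K_l(\langle x,y\rangle)=\sum_{|A|=l}\chi_A(x)\chi_A(y)$. Then $l!K_l(t)=t^l-(\binom l2n+O(1))t^{l-2}+\cdots$ has integer coefficients. Set
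\[
P(t)=\frac1{s!}\prod_{i=1}^s(t-\alpha_i)=\sum_lc_lK_l(t),\qquad \lambda=P(n),\qquad e_l=c_l-c_{l+1}.
\]
Thus $c_s=1$, $c_{s-1}=-\frac1s\sum\alpha_i\le2$, and $s!c_l/l!\in\mathbb Z$. The distance condition says that
\begin{equation}\label{key}
\lambda w=\sum_{l=0}^sc_l\hat w_l\quad\text{on }\F,\qquad\text{for all }w\in\mathbb R^\F.
\end{equation}

An \emph{$i$-pair of height $l$} is a pair $(T,T+i)$ with $i\notin T$ and $|T|=l$. Let $\epsilon_i$ be the diagonal operator which multiplies the two coefficients of such a pair by $e_l$ and $-e_l$. Comparing \eqref{key} for $w$ and for $x_iw$ shows that $\epsilon_i\hat w$ vanishes on $\F$. So the $N$-dimensional space $\E=\{\hat w_{\le s+1}:w\in\mathbb R^\F\}$ satisfies
\begin{equation}\label{iso}
\langle\epsilon_if,f'\rangle=\langle\epsilon_if,x_if'\rangle=0\qquad(f,f'\in\E,\ i\in[n]).
\end{equation}

More generally, a \emph{system of order $s$} consists of reals $e_l$, with $e_s\ne0$ and $e_l=0$ for $l>s$, and a space $\E\subseteq W_{\le s+1}$ of dimension at least $b_s$ satisfying \eqref{iso}. For a system put
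\[
\I=W_{\le s}\cap\E^\perp,\qquad Z=\{l<s:e_l=0\},\qquad \zeta=\sum_{l\in Z}\binom{n-1}l .
\]
For a code, $\I$ consists of the polynomials of degree at most $s$ that vanish on $\F$. In forming $\epsilon_i^{-1}$ we read $1/0$ as $0$.

\begin{lemma}\label{dual}
In any system, $\dim(\E\cap\ker\epsilon_i)\ge\zeta$ for each $i$. Moreover, $\I$ has a subspace $\J$ of codimension at most $2n\zeta$ and dimension at least $b_{s-1}-(2n+1)\zeta$ such that
\begin{equation}\label{isoJ}
\langle\epsilon_i^{-1}g,g'\rangle=\langle\epsilon_i^{-1}g,x_ig'\rangle=0\qquad(g,g'\in\J,\ i\in[n]).
\end{equation}
\end{lemma}
\begin{proof}
If $f\in\E$ and $f_{\le s}=0$, the equations $\langle\epsilon_if,f\rangle=0$ give $f=0$. So $\E$ embeds as an isotropic subspace in the span of the $i$-pairs of height at most $s$. This span has dimension $2b_s$, and $\epsilon_i$ has nullity $2\zeta$ on it. Hence $\dim\epsilon_i\E\le b_s-\zeta$. This gives the first claim and $\dim\E\le b_s+\zeta$. Since $\dim W_{\le s}=b_s+b_{s-1}$, we get $\dim\I\ge b_{s-1}-\zeta$.

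Within the same span, $\E^\perp$ has dimension at most $b_s$. It contains $\I$, and it contains $\epsilon_i\E$, which has dimension at least $b_s-2\zeta$. So $\J=\I\cap\bigcap_i\epsilon_i\E$ has the stated size. Finally \eqref{isoJ} follows from \eqref{iso}, because $\epsilon_ix_i=-x_i\epsilon_i$.
\end{proof}

Whenever the $e_j$ involved are nonzero, put
\begin{gather*}
r_l=-e_l/e_{l-1},\qquad z_l=1-r_l,\qquad a=sz_s,\qquad\gamma=n-a,\\
p_l=a-lz_l,\qquad q_l=a+(n-l)z_l/r_l,\qquad \xi_l=p_lq_{l+1}.
\end{gather*}
Here $p_0=a$ and $p_s=0$. Direct calculation gives $q_lr_l=p_l+\gamma z_l$ and
\begin{equation}\label{avg}
\sum_j\epsilon_j^{-1}=\frac{\gamma+p_l}{e_l}=-\frac{\gamma+q_l}{e_{l-1}}\qquad\text{on }W_l .
\end{equation}
Let $\Omega_i$ be the span of the $i$-pairs of height at most $s-1$, and let $\J_i$ be the projection of $\J$ to $\Omega_i$. This projection is injective, since $\langle\epsilon_i^{-1}g,g\rangle=\|g\|^2/e_s$ on its kernel. By \eqref{isoJ}, the following two forms vanish on $\J_i$:
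\begin{align*}
\omega_i(g,g')&=\sum e_l^{-1}\bigl(g[T]g'[T+i]-g[T+i]g'[T]\bigr),\\
S_i(g,g')&=\sum e_l^{-1}\bigl(p_l\,g[T]g'[T]-q_{l+1}\,g[T+i]g'[T+i]\bigr).
\end{align*}
The sums run over the $i$-pairs of height $l\le s-1$. The second form comes from the operator $\sum_j\epsilon_j^{-1}-\gamma\epsilon_i^{-1}$. We have $S_i(g,g')=\omega_i(M_ig,g')$, where $M_i$ acts on a pair of height $l$ by $(u,v)\mapsto(-q_{l+1}v,-p_lu)$. Thus $M_i^2$ multiplies that pair by $\xi_l$.

If $Z=\varnothing$, then $\J=\I$, and $\J_i$ equals its own $\omega_i$-orthogonal complement by a dimension count. It is therefore invariant under $M_i$.

\begin{lemma}\label{jump}
Suppose $Z=\varnothing$ and $\xi_l\ne\xi_{l+1}=\dots=\xi_{s-1}$. Then $q_{l+1}=0$, and $g_l=0$ for all $g\in\I$. If $\gamma\neq0$, then $l=0$.
\end{lemma}
\begin{proof}
The projection $\pi_i$ onto the $i$-pairs whose height $h$ has $\xi_h=\xi_l$ is a polynomial in $M_i^2$. So the truncation of $\J$ to $W_{\le s-1}$ is invariant under every $\pi_i$. Let $|A|=l+1$. On $W_{\le s-1}$, the operator $\prod_{i\in A}\pi_i\prod_{j\notin A}(1-\pi_j)$ is the projection onto $\chi_A$.

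Suppose $g[A]=0$ for all $g\in\J$. By $\omega$-orthogonality, $\chi_{A+i}\in\J_i$ for every $i$. Evaluating $S_i$ for $i\in A$ and for $i\notin A$ gives $p_l=q_{l+2}=0$. Then $\xi_l=\xi_{l+1}$, a contradiction.

So some $g\in\J$ has $g_{\le s-1}=\chi_A$, and applying $\pi_i$ gives $\chi_A\in\J_i$ for $i\in A$. Now $S_i$ gives $q_{l+1}=0$, and $\omega_i$ gives $g'[A+i]=0$ for all $g'\in\J$. This proves the first statement.

Suppose $l\ge1$ and $\gamma\ne0$, and take $|T|=l-1$. For each $i\notin T$ we now have $\chi_T\in\J_i$. So $\J$ contains $\chi_T+g^{(i)}$ with $g^{(i)}\in W_s$ free of $x_i$. By \eqref{avg}, $\J\cap W_s=0$. Hence the $g^{(i)}$ coincide, and so they vanish. But $\chi_T\in\J$ contradicts \eqref{isoJ}.
\end{proof}

\begin{lemma}[Descent]\label{descent}
Suppose $s\ge2$, $Z=\varnothing$, $\gamma\ne0$ and $\xi_0=\dots=\xi_{s-1}=\xi\ne0$. Then there is a system of order $s-1$ with nonzero weights and ratios $r'_l=p_l/(p_l+\gamma z_l)$. With $z'_l=1-r_l'$ and $z'_s=1$,
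\begin{equation}\label{rec}
\Bigl(\gamma+\frac{lz'_l}{1-z'_l}\Bigr)\bigl(\gamma-(n-l-1)z'_{l+1}\bigr)=\frac{a^2\gamma^2}\xi\qquad(0\le l\le s-1),
\end{equation}
where the first factor is $\gamma$ for $l=0$. The ratios $r_l'$ and $n$ determine the ratios $r_l$.
\end{lemma}
\begin{proof}
If $\xi<0$, then $S_i$ is definite on the pairs of height $s-1$. They span more than half of $\Omega_i$, so their span meets $\J_i$, which is impossible. Thus $\xi>0$.

Substitute $g_l=t_lf_l$, where $t_0=1$ and $t_{l+1}=t_lp_l/\sqrt\xi$. Then $S_i$ and $\sqrt\xi\,\omega_i$ become the forms \eqref{iso} with weights $e'_l=t_l^2p_l/e_l$. So $\J$ becomes a system of order $s-1$, and $r'_l=p_l/(q_lr_l)$.

The two factors in \eqref{rec} equal $a\gamma/p_l$ and $a\gamma/q_{l+1}$. Subtracting the cases $l=0$ and $l=s-1$ gives a linear equation for $\gamma$ with nonzero constant term. So the $r'_l$ determine $\gamma$, then $a$ and the $p_l$, and then the $r_l$.
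\end{proof}

\begin{lemma}\label{base}
For given $n\ge24$, all systems of order $3$ with $Z=\varnothing$, $\gamma\ge1$ and $\xi_0=\xi_1=\xi_2\ne0$ have the same ratios $r_1,r_2,r_3$.
\end{lemma}
\begin{proof}
Descend, and put $u=z_1'$ and $v=z'_2$. Then \eqref{rec} gives
\begin{align}
\gamma\bigl[(n-2)(1-u)v-u(n-(n-1)u)\bigr]&=-(n-2)uv,\notag\\
\gamma\bigl[n-3-(n-1)u-(n-1)(1-u)v\bigr]&=-2(n-3)v.\label{gam}
\end{align}
These equations are incompatible with $v=0$, and $u=0$ would force $v=0$. Eliminating $\gamma$ gives
\begin{equation}\label{uv}
(n-2)(1-u)v\bigl[2(n-3)+(n-1)u\bigr]=u\bigl[(n-3)(3n-2)-(n-1)(3n-8)u\bigr].
\end{equation}
By Lemma \ref{jump}, the descended system has $q_1'=0$ or $\xi'_0=\xi_1'$.

In the first case $2(1-u)v=-(n-1)u$, and \eqref{uv} gives $u=-2n^2/((n-1)(n-6))$. Then $0<2v<n$, and \eqref{gam} gives $\gamma=2v(n-6)/(n^2-n+6)<1$, a contradiction.

The equation $\xi'_0=\xi'_1$ simplifies to $2v(n-2+2u-u^2)=u(3n-2-nu)$. Eliminating $v$ between this and \eqref{uv} gives
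\[
(n-1)u^2\bigl((n-4)u-(n-6)\bigr)^2=0 .
\]
So $u=(n-6)/(n-4)$, and \eqref{uv} determines $v$. Now apply the last statement of Lemma \ref{descent}.
\end{proof}

\section{When the distance sum is far below $sn/2$}\label{far}

In this section and the next we fix $s\ge4$ and consider a sequence of families with $N\ge b_s$ and $n\to\infty$. We pass to subsequences freely; in particular, bounded integers may be taken constant. Put
\[
\eta=-e_{s-1}=1+n-\frac2s\sum d_i\ge-1 .
\]
We may assume that $\eta\to\infty$ or that $\eta$ is bounded.

\begin{theorem}\label{thmfar}
If $\eta\to\infty$, then the distances are $2,4,\ldots,2s$ for large $n$.
\end{theorem}

Let $\A_l=W_l\cap\I^\perp$. It consists of the $f\in W_l$ that equal $\hat w_{\le s}$ for some $w$. For such $f$, \eqref{key} gives $\lambda w=c_lf$, so
\begin{equation}\label{pure}
c_l\sum_\F Gf=\lambda\langle G,f\rangle\qquad(G\in W_{\le s}).
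\end{equation}
Thus $c_l>0$ if $\A_l\ne0$. Call $l$ \emph{rich} if $\dim\A_l=\Omega(n^l)$.

\begin{lemma}\label{rich}
Let $l\le s-2$ be rich. Then $c_l\le1+o(1)$. If $l\ge1$, then $e_{l-1}\le O(|e_l|/n)$. If $l-1=\max Z$, then $q_{l+1}=0$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection onto $\A_s$, which has codimension $O(n^{s-1})$ in $W_s$. By \eqref{pure}, $\sum_\F G^2\ge\lambda\|\Pi G\|^2$ for $G\in W_{\le s}$. Take $G=\chi_Sf$, where $|S|=s-l$ and $f$ runs over an orthonormal basis of $\A_l$. Each such $G$ has $\sum_\F G^2=\lambda/c_l$. Also $\sum_G\langle G,h\rangle^2\le\binom sl\|h\|^2$ for $h\in W_s$. Therefore
\[
c_l^{-1}\binom n{s-l}\dim\A_l\ge\sum_G\|\Pi G\|^2\ge\binom{n-l}{s-l}\dim\A_l-O(n^{s-1}),
\]
which proves the first claim.

Take $f^1,\ldots,f^n\in\A_l$, with corresponding functions $w^j$. Put $h=\sum x_jf^j$ and $w=\sum x_jw^j$. Then $\hat w_{\le s-1}=h$ and $\lambda w=c_lh$. By \eqref{key}, the polynomial $g=e_lh_{l+1}-e_{l-1}h_{l-1}-\hat w_s$ lies in $\I$. From $\langle g,\hat w\rangle=0$ we get
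\begin{equation}\label{norm}
\|\hat w_s\|^2=e_l\|h_{l+1}\|^2-e_{l-1}\|h_{l-1}\|^2 .
\end{equation}
The map $(f^j)\mapsto h_{l-1}$ has rank $O(n^{l-1})$ and squared Frobenius norm $l\dim\A_l$, so its norm is $\Omega(\sqrt n)$. The map $(f^j)\mapsto h_{l+1}$ has norm at most $\sqrt{l+1}$. Now \eqref{norm} gives the second claim.

The latter map has squared Frobenius norm $(n-l)\dim\A_l$, and hence rank $\Omega(n^{l+1})$. If $l-1=\max Z$, then $\J$ has codimension $O(n^l)$ in $\I$, so we can arrange $g\in\J$ and $h_{l+1}\ne0$. By \eqref{avg} and \eqref{norm}, $0=\sum_j\langle\epsilon_j^{-1}g,g\rangle=-q_{l+1}e_l\|h_{l+1}\|^2$.
\end{proof}

\begin{lemma}\label{run}
Let $\eta\to\infty$. Then $\xi:=\xi_{s-1}$ is defined and positive, and one of the following holds:\\
\textup{(i)} $Z=\varnothing$ and all $\xi_j$ equal $\xi$;\\
\textup{(ii)} some rich $l\le s-2$ has $q_{l+1}=0$ and $\xi_{l+1}=\dots=\xi_{s-1}$.
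\end{lemma}
\begin{proof}
Suppose $Z\ne\varnothing$ and put $k=\max Z\le s-2$. We first show that $k+1$ is rich. By Lemma \ref{dual}, for each $i$ the polynomials $\hat w_{\le s}$ supported on $i$-pairs of height $k$ form a space of dimension $\Omega(n^k)$. This space is invariant under $x_i$. So its components in $W_{k+1}$, which are divisible by $x_i$, also span dimension $\Omega(n^k)$. In the sum of these spaces over $i$, each variable thus occurs in $\Omega(n^k)$ leading monomials of degree $k+1$. So the sum has dimension $\Omega(n^{k+1})$. Requiring the component in $W_k$ to vanish costs only $O(n^k)$ dimensions. Hence $k+1$ is rich, and $c_{k+1}>0$ forces $k\le s-3$.

Thus $e_{s-2}\ne0$ in all cases. We have $r_s=1/\eta$, $a\to s$ and $q_s\sim n\eta$. Suppose $p_{s-1}\le0$. Then $-s\eta\le e_{s-2}<0$. With $t=2s^2$, the operator $\sum_{i\le t}\epsilon_i$ is nonpositive on $W_{s+1}$, negative on $W_{s-1}$, and negative on the $(s-2)$-sets avoiding $[t]$. By \eqref{iso}, an element of $\E$ is then determined by its other coefficients. This gives $N\le\binom ns+O(n^{s-3})$, a contradiction. So $\xi>0$.

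If $Z=\varnothing$, Lemma \ref{jump} finishes the proof. Otherwise let $l\ge k+1$ be least with $\xi_{l+1}=\dots=\xi_{s-1}$. If $l=k+1$, apply Lemma \ref{rich}. So assume $l\ge k+2$ and $\xi_l\ne\xi$. Call a dimension \emph{small} if it is $O(n^{l-1})$; thus $n\zeta$ is small.

Delete from $\Omega_1$ and $\Omega_2$ the sets $A$ with $|A\setminus\{1,2\}|<l$, and shrink $\J$ so that these coefficients vanish. For $i=1,2$, the form $\omega_i$ is now nondegenerate, and $\J_i$ has small codimension in its $\omega_i$-complement $\J_i^\omega$. Since $M_i\J_i\subseteq\J_i^\omega$, the operator $\pi_i=(M_i^2-\xi)/(\xi_l-\xi)$ maps a subspace of $\J_i$ of small codimension into $\J_i$. This operator is the projection onto the pairs of height $l$.

Starting from $g\in\J$, apply $\pi_1$, lift back to $\J$, and apply $\pi_2$. The result is $g_l$. Hence $g_l\in\J_2$ for all $g$ in a subspace of $\I$ of small codimension. Let $Y$ be the space of these $g_l$.

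For $y\in Y$, the form $\omega_2$ shows that $x_2y$ is orthogonal to $\J$, and so $x_1x_2y\in\J_1^\omega$. Since $q_{l+2}\ne0$, the form $S_1$ is definite on $x_1x_2Y$. So this space meets $\J_1$ trivially, and $\dim Y$ is small. It follows that $\A_l$ has small codimension in $W_l$. Finally, $x_1f\in\J_1^\omega$ for every $f\in\A_l$ free of $x_1,x_2$. Some nonzero such $x_1f$ lies in $\J_1$, and $S_1$ gives $q_{l+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfar}]
In case (i) put $l=-1$, so that $p_{l+1}=a$. In case (ii) we have $1/r_{l+1}=1-a/(n-l-1)$. In both cases $p_{l+1}\to s$.

Let $l<j<s$. If $p_j>0$, then $q_{j+1}=\xi/p_j>0$, so $0<r_{j+1}<1+o(1)$. If also $j+1<s$, this gives $1-o(1)\le p_{j+1}\le s+o(1)$. By induction $p_j\asymp1$ for $l<j<s$. Hence $\xi\asymp n\eta$, and $r_j\asymp1/\eta$ for $j\ge l+2$.

\medskip\noindent\textbf{Case 1:} $l=-1$.
Call a sequence of systems \emph{steep} if $Z=\varnothing$ and all $r_j$ are positive and tend to $0$. A steep sequence of order $s$ has $p_j\to s-j$ and $q_j>0$. So Lemmas \ref{jump} and \ref{descent} apply, and the descended sequence is steep, with $r_j'\sim(s-j)/n$. By induction from Lemma \ref{base}, two steep sequences of the same order at least $3$ have equal ratios for large $n$.

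Our sequence is steep. So is the sequence of standard families, because
\begin{equation}\label{alln}
\alpha_i\sim n\text{ for all }i\quad\Longrightarrow\quad c_{s-j}\sim(-n)^j/j!\text{ for all }j.
\end{equation}
The ratios determine $P$, so the distances are $2,4,\ldots,2s$.

\medskip\noindent\textbf{Case 2:} $0\le l\le s-3$.
Here $p_{s-1}\to1$, so $\xi\sim n\eta$ and $1/r_{l+2}\sim\eta/s$. Therefore
\[
c_l=\frac{a\,e_{l+1}}{n-l-1}+c_{l+2}=e_{l+2}\Bigl(1-\frac\eta n+o(1)\Bigr).
\]
Since $c_l$ is bounded and $|e_{l+2}|\to\infty$, we get $\eta\sim n$. Then all $\alpha_i\sim n$, and \eqref{alln} contradicts the boundedness of $c_l$.

\medskip\noindent\textbf{Case 3:} $l=s-2$.
Let $E_j$ be the elementary symmetric functions of the $\alpha_i$. The equation $q_{s-1}=0$ gives $c_{s-2}=1-E_1/(n-s+1)$. As $c_{s-2}>0$ has bounded denominator, $E_1=(n-s+1)/q$ for a constant $q>1$. Lemma \ref{rich} gives $c_{s-3}\le O(1)$. Reading off coefficients of $P$,
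\[
E_2=-\binom s2n+O(1),\qquad -E_3\le\binom{s-1}2nE_1+O(n).
\]
By Lemma \ref{neg} and the first formula, $\alpha_1\sim n/q$ and the other $\alpha_i$ are $o(n)$. Let $\sigma$ be the sum of these others, and $2nu$ the sum of their squares. The first formula gives $\sigma=O(1+u)$, and then $-E_3=\alpha_1n(u+o(1+u))$. So $u\le\binom{s-1}2+o(1)$ and $\sigma=q(u-\binom s2)+o(1)$.

By Lemma \ref{lrs}, the integer $L_1$ eventually equals its limit $q^{s-1}$. Since $q\alpha_1=n-(s-1)-q\sigma$, expanding logarithms to second order gives
\[
0=n\sum_{j\ge2}\log\frac{q\alpha_1-q\alpha_j}{n-\alpha_j}
=-(s-1)^2+q(sq-1)\Bigl(\binom s2-u\Bigr)-(q^2-1)u+o(1).
\]
The main term decreases in $u$. At $u=\binom{s-1}2$ it equals $\frac12(s-1)(q-1)((s+2)q+s)>0$, a contradiction.
\end{proof}

\section{When the distance sum is close to $sn/2$}\label{near}

\begin{theorem}\label{thmnear}
For $s\ge4$, there is no sequence of families with $N\ge b_s$, $n\to\infty$ and $\eta$ bounded.
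\end{theorem}

Together with Theorem \ref{thmfar}, this proves Theorem \ref{main} for $s\ge4$. As in Bannai's work on tight designs \cite{Bannai}, we compare the $\alpha_i$ with zeros of a Hermite polynomial. Since $\F$ need not be a design, we must first justify this comparison.

Assume $\eta=O(1)$. Put $\Delta=\max(\sqrt n,|\alpha_1|,|\alpha_s|)$ and $\delta=\Delta^2/n^2$. Then $c_{s-j}=O(\Delta^j)$, and $\Delta=o(n)$ by Lemma \ref{neg}. Define matrices
\[
A_l=N^{-1}\bigl(K_l(\langle x,y\rangle)\bigr)_{x,y\in\F},\qquad
H_{kl}=N^{-1}\bigl(\hat\one[S+T]\bigr)_{|S|=k,\,|T|=l}.
\]
The positive semidefinite matrices $A_l$ and $H_{ll}$ have trace $\binom nl$ and the same nonzero eigenvalues. With $\mu=\lambda/N$,
\begin{equation}\label{mat}
\sum_lc_lA_l=\mu I .
\end{equation}
We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Frobenius norms, and $Y_+$ for the positive part of a symmetric matrix. Let $\Pi_l$ be the projection of $\mathbb R^\F$ onto the functions of degree at most $l$.

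\begin{lemma}\label{tail}
We have $\mu=1+O(\delta)$. For $l\le s$, both $\|H_{ll}-I\|_1$ and $\|A_l-\Pi_l\|_1$ are $O(\delta n^l)$. Also $\Tr(A_l-C\Delta^2I)_+=o(\delta n^l)$ for some constant $C$.
\end{lemma}
\begin{proof}
By \eqref{mat}, $\|A_s-\mu I\|_1=O(\delta n^s)$. Since $N=\binom ns+O(n^{s-1})$, taking traces gives the estimate for $\mu$, and the estimate for $H_{ss}$ follows.

Suppose $H_{ss}-I=Y+Y'$ with $Y,Y'$ symmetric, $\|Y\|\le y$ and $\|Y'\|_1\le y'n^s$. For $|F|=s-l$, the principal submatrix of $H_{ss}$ on the sets containing $F$ equals that of $H_{ll}$ on the sets avoiding $F$. The corresponding submatrices of $Y'$ have total trace norm at most $\binom sl\|Y'\|_1$. By averaging, there are $2l+1$ disjoint sets $F$ for each of which this norm is $O(y'n^l)$. Classify the $l$-sets by which of these sets they meet. Any two classes avoid a common $F$. Working block by block, we write $H_{ll}-I$ as a matrix of norm $O(y)$ plus one of trace norm $O(y'n^l)$.

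Taking $Y=0$ gives the estimate for $H_{ll}$. That for $A_l-\Pi_l$ follows, since the range of $A_l$ has codimension $O(n^{l-1})$ in that of $\Pi_l$. Now replace $A_{s-1},A_{s-2}$ by $\Pi_{s-1},\Pi_{s-2}$ in \eqref{mat}. This writes $A_s$ as a matrix of norm $O(\Delta^2)$ plus one of trace norm $o(\delta n^s)$. So the last claim holds for $l=s$, and the preceding paragraph transfers it to all $l$.
\end{proof}

\begin{lemma}\label{two}
For $0\le m\le s-2$, we have $\Tr(\Pi_mA_{m+2})=o(\Delta^2n^m)$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $f^1,\ldots,f^n\in W_m$ put $h=\sum x_if^i$. Let $G=(G_{ij})$ be the block matrix of the quadratic form $N^{-1}\sum_\F h^2-\|h\|^2$. The maps $(f^i)\mapsto h_{m+1}$ and $(f^i)\mapsto h_{m-1}$ have norms at most $\sqrt{m+1}$ and $\sqrt n$. By the Cauchy--Schwarz inequality, $\|H_{m+1,m-1}\|_1=O(n^m)$. So Lemma \ref{tail} gives $\|G\|_1=o(n^{m+1})$.

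A positive semidefinite block matrix, written as $Y_{ij}=V_i^TV_j$, satisfies the standard partial transpose estimate
\[
\Bigl|\sum_{i,j}\langle f^i,Y_{ji}f^j\rangle\Bigr|=\Bigl|\sum_{i,j}\langle V_jf^i,V_if^j\rangle\Bigr|\le\sum_{i,j}\langle f^i,Y_{jj}f^i\rangle .
\]
We have $G_{ij}=G_{ji}$. Applying the estimate to the positive and negative parts of $G$, we see that its form is at most $\sum_i\langle f^i,Df^i\rangle$, where $D\succeq0$ and $\Tr D=o(n^{m+1})$. Choose a subspace of $W_m$ of codimension $o(n^m)$ on which $D\preceq o(n)I$ and $H_{mm}\succeq I/2$. Let $\Pi\preceq\Pi_m$ be the projection onto the corresponding functions on $\F$. Then $\Tr(\Pi_m-\Pi)=o(n^m)$.

Let $X_i$ be multiplication by $x_i$, and put $\mathcal L(Y)=\sum X_iYX_i$. The map $\mathcal L$ is self-adjoint, and $\mathcal L(A_l)=(l+1)A_{l+1}+(n-l+1)A_{l-1}$. If the $f^i$ lie in our subspace and $h_{m-1}=0$, then $N^{-1}\sum_\F h^2\le o(n)\sum\|f^i\|^2$. So all but $\binom n{m-1}$ eigenvalues of $\mathcal L(\Pi)$ are $o(n)$. As $\mathcal L(\Pi)\preceq nI$, there is a projection $Q$ of rank at most $\binom n{m-1}$ with
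\[
\mathcal L(\Pi)\preceq o(n)I+nQ .
\]
If $m\ge1$, then $\Tr(A_{m-1}\mathcal L(\Pi))\ge m\Tr(A_m\Pi)\sim n\binom n{m-1}$. Thus $\Tr(\Pi_{m-1}Q)\sim\binom n{m-1}$, and so $\|Q-\Pi_{m-1}\|_1=o(n^{m-1})$. The induction hypothesis and the last part of Lemma \ref{tail} give $\Tr(QA_{m+1})=o(\Delta^2n^{m-1})$. For $m=0$ this holds because $Q=0$.

The matrix $B=(A_{m+1}-I)_+\preceq A_{m+1}$ has trace $O(\Delta^2n^{m-1})$. Therefore
\begin{align*}
(m+2)\Tr(\Pi A_{m+2})+(n-m)\Tr(\Pi A_m)&=\Tr(\mathcal L(\Pi)A_{m+1})\\
&\le n\Tr\Pi+\Tr(\mathcal L(\Pi)B)\\
&=n\Tr\Pi+o(\Delta^2n^m).
\end{align*}
Since $\Tr(\Pi A_m)=\Tr\Pi+o(n^m)$ and $n\le\Delta^2$, we get $\Tr(\Pi A_{m+2})=o(\Delta^2n^m)$. The last part of Lemma \ref{tail} lets us replace $\Pi$ by $\Pi_m$.
\end{proof}

Let $h_1>\dots>h_s$ be the zeros of $\mathrm{He}_s(t)=\sum_j\frac{(-1)^js!}{2^jj!(s-2j)!}t^{s-2j}$.

\begin{lemma}\label{herm}
The integers $\sigma_i=\alpha_i+\alpha_{s+1-i}$ and $y_i=\alpha_i-\alpha_{s+1-i}$ satisfy $\sigma_i=O(1)$ and $y_i=2h_i\sqrt n+O(n^{-1/2})$.
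\end{lemma}
\begin{proof}
Multiply \eqref{mat} by $\Pi_{s-2}$ and take traces. The last two lemmas give $c_{s-2}=o(\Delta^2)$. Since $\sum\alpha_i^2=s(s-1)(n-2c_{s-2})+O(1)$, it follows that $\Delta=O(\sqrt n)$. Estimating entries now gives $\|A_l\|_2^2=O(n^l)$ for $l\le s$.

Put $\theta_t=n^{-t/2}N^{-2}\|\hat\one_t\|^2$. Let $G_{kl}$ be $n^{-(k+l)/2}$ times the sum of the squares of the entries of $H_{kl}$ with $S\ne T$. Counting pairs with a given symmetric difference, we find $G_{kl}\asymp\sum\theta_t$, where the sum is over $t\ge1$ with $t\equiv k+l\pmod2$ and $|k-l|\le t\le k+l$. Note that $\Tr(A_kA_l)=\|H_{kl}\|_2^2$.

We show by induction that $\theta_t\to0$ for $1\le t<2s$. Write $t=2m+j$ with $j\in\{1,2\}$. Then
\[
\Tr(A_mA_{m+j})\le\Tr(\Pi_mA_{m+j})+\|(A_m-I)_+\|_2\|A_{m+j}\|_2=o(n^{t/2}).
\]
Here the first term is bounded by Lemma \ref{tail} or Lemma \ref{two}, and the second by $G_{mm}\to0$. So $\theta:=\max_{1\le t<2s}\theta_t\to0$.

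Put $\tilde c_l=c_ln^{-(s-l)/2}$ and $\tilde c=\max_{l<s}|\tilde c_l|=O(1)$. Taking the trace of \eqref{mat} against $A_k$ gives
\begin{equation}\label{boot}
\bigl(\tilde c_k-\mu n^{-(s-k)/2}\bigr)n^{-k}\binom nk+G_{ks}=O(\tilde c\,\theta)\qquad(k<s).
\end{equation}
So $\tilde c=O(\theta+n^{-1/2})$. The case $k=s-1$ gives $\theta_t=O(n^{-1/2}+\tilde c\,\theta)$ for odd $t$. Taking Frobenius norms in \eqref{mat} gives $G_{ss}=O(1/n+\tilde c^2)$, which bounds $\theta_t$ for even $t$. Hence $\theta=O(n^{-1/2}+\theta^2)$. So $\theta$ and $\tilde c$ are $O(n^{-1/2})$, and $\theta_t=O(1/n)$ for even $t$. By \eqref{boot}, $\tilde c_k=O(1/n)$ when $s-k$ is positive and even. Thus, coefficientwise,
\[
s!\,n^{-s/2}P(t\sqrt n)=\mathrm{He}_s(t)+n^{-1/2}R(t)+O(1/n),
\]
where $R$ has bounded coefficients and parity opposite to $s$. This gives $\alpha_i=h_i\sqrt n-R(h_i)/\mathrm{He}_s'(h_i)+O(n^{-1/2})$. The middle term is even in $h_i$, and the lemma follows.
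\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnear}]
\textbf{Case 1:} $s\ge6$.
Schmidt \cite{Schmidt} proved that if $1,\vartheta,\vartheta'$ are real algebraic numbers, linearly independent over $\mathbb Q$, then only finitely many positive integers $y$ put both $y\vartheta$ and $y\vartheta'$ within $y^{-2/3}$ of integers. By Lemma \ref{herm}, the $h_i$ must therefore span a $\mathbb Q$-space of dimension at most $2$. So the Galois group of $\mathrm{He}_s$ embeds in $GL_2(\mathbb Q)$, and its elements have orders in $\{1,2,3,4,6\}$.

Let $p\ge5$ be the largest prime not exceeding $s$, so that $p>s/2$. A nonzero coefficient of $t^m$ in $\mathrm{He}_s$ has $p$-adic valuation $1$ for $m<p$ and $0$ otherwise. By the Newton polygon, the ramification index at $p$ is divisible by $p+1$ for even $s$, and by $p-1$ for odd $s$. The inertia group has order prime to $p$, so it is cyclic. This forces $s\in\{6,7,9\}$, and gives an element $g$ of order $6$, with $g^2-g+1=0$. The nonzero zeros split into orbits of size $6$ under $g$. So $s\ne9$ and $h_1=h_2+h_3$. But $(h_1,h_2,h_3)$ is about $(3.32,1.89,0.62)$ for $s=6$ and $(3.75,2.37,1.15)$ for $s=7$, a contradiction.

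\medskip\noindent\textbf{Case 2:} $s\in\{4,5\}$.
Take the $\sigma_i$ constant. For $i=1,2$ let $F_i(t)=t^2-\sigma_it-B_i$ have roots $\alpha_i,\alpha_{s+1-i}$. Then $B_i=(y_i^2-\sigma_i^2)/4=h_i^2n+O(1)$, and we may take $B_1+B_2-\binom s2n$ constant. So $n$ is a fixed affine function of $B_1,B_2$. We find a fixed nontrivial polynomial relation between $B_1$ and $B_2$.

For $s=4$ put $\sigma=\sigma_1-\sigma_2$ and $B=B_1-B_2=\sqrt{24}\,n+O(1)$. The integer $L_1+L_4$ is the value at $n$ of the polynomial of degree at most $3$ that is $1$ modulo $F_1$ and $0$ modulo $F_2$. Hence
\[
L_1+L_4=\frac{F_2(n)(B-\sigma n+\sigma\sigma_1)}{B^2+\sigma\sigma_1B-\sigma^2B_1}=\frac{B-\sigma n}{24}+O(1).
\]
The error lies in $\frac1{24}\mathbb Z$, so we may take it constant. Clearing denominators gives a relation whose top-degree part is $(24n^2-B^2)(B-\sigma n)\not\equiv0$.

For $s=5$ put $V=F_1(\alpha_3)F_2(\alpha_3)=15n^2+O(n)$. We have $F_1(n)F_2(n)=n^4+\kappa n^3+O(n^2)$ with a constant integer $\kappa$. Hence
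\[
225L_3=225F_1(n)F_2(n)/V=30n^2+15\kappa n-V+O(1).
\]
Again the error may be taken constant. The resulting relation has top-degree part $(B_1B_2-15n^2)^2\not\equiv0$.

In both cases infinitely many integer points $(y_1,y_2)$ lie on one absolutely irreducible plane curve, which is then defined over $\mathbb Q$. The ratio $y_1/y_2$ tends to $h_1/h_2$, which is $\sqrt3+\sqrt2$ or $(\sqrt{15}+\sqrt6)/3$ and has degree $4$. So the curve has at least four points at infinity. By Siegel's theorem \cite{Siegel}, a curve with more than two points at infinity has only finitely many integer points, a contradiction.
\end{proof}

\section{Three distances}\label{secthree}

From now on $s=3$, $n\ge24$ and $N=n+\binom n3$. The coefficients called $c_l$ in \cite{DHY} are six times ours. By that paper no larger family exists, and the proofs of its Theorems 4.1, 5.1 and 5.2 give strict inequality whenever $c_1=c_2>0$. So this case does not occur.

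\begin{theorem}\label{dich}
Either $\F$ is a Golay half, or its system satisfies the hypotheses of Lemma \ref{base}.
\end{theorem}

The standard family must satisfy the second alternative. By Lemma \ref{base}, every family satisfying it has distances $2,4,6$. So Theorem \ref{dich} implies Theorem \ref{three}, and with it the case $s=3$ of Theorem \ref{main}.

\begin{lemma}\label{design}
The components $\hat\one_1,\hat\one_2,\hat\one_3$ are not all zero.
\end{lemma}
\begin{proof}
Otherwise \eqref{key} gives $c_0N=\lambda=c_0+c_1n+c_2\binom n2+\binom n3$. The numbers $6c_0$, $6c_1$, $3c_2$ and $3N/n$ are integers, so $n$ divides $18c_0$. Applying \eqref{iso} to $\hat\one$ gives $c_1\le c_0$. With $c_2\le2$ this yields $c_0(\binom n3-1)\le\binom n3+n(n-1)$. So $0<18c_0<24$, a contradiction.
\end{proof}

We also use a familiar observation. If $O$ is a square $\pm1$ matrix, $C$ is diagonal and $OCO^T=\lambda I$, then $O^TO=\lambda C^{-1}$, and so $C$ is scalar.

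\begin{proof}[Proof of Theorem \ref{dich}]
\textbf{Case 1:} $Z=\varnothing$.
Since $3e_2$ is a nonzero integer, $\gamma\ge n-12$. If the $\xi_l$ are not all equal, Lemma \ref{jump} gives a function $w$ with $\hat w_{\le3}=1$. By \eqref{key} it is constant, contrary to Lemma \ref{design}. So it remains to treat $\xi_0=\xi_1=\xi_2=0$.

If $a\ne0$, then $p_l=0$ implies $q_l\neq0$ and hence $p_{l-1}=0$. Starting from $p_3=0$ we reach $a=p_0=0$. Thus $a=0$, that is, $c_2=0$. Now $\xi_1=0$ says that $c_0=0$ or $c_1=1$. Let $O=(\chi_S(x))$ be the square matrix with rows $x\in\F$ and columns $|S|\in\{1,3\}$. If $c_0=0$, the observation above gives $c_1=1$. So in any case
\[
OO^T=\lambda I-c_0\one\one^T,\qquad\lambda=N+c_0,\qquad c_0\in\mathbb Z .
\]
Semidefiniteness gives $c_0\le1$, and $c_0\ne1$ because $e_0\ne0$.

Suppose $c_0<0$. Put $\kappa=\sqrt{\lambda-c_0N}>\sqrt N$ and $v=O^T\one$. Then $Ov=\kappa^2\one$ and $O^TO=\lambda I-c_0\kappa^{-2}vv^T$. The diagonal gives $v_S=\pm\kappa$. The $(S,S')$ entry depends only on $S+S'$, so $v_{ijk}v_k=v_iv_j$. Hence $v_S=\kappa\chi_S(y)$ for some $y\in\{-1,1\}^n$. For each $x\in\F$, the number $t=\langle x,y\rangle$ thus solves $t^3-(3n-8)t=6\kappa$. This cubic has only one real root, since $36N>4(n-8/3)^3$. So $\F$ is isometric to a constant-weight code. The Ray-Chaudhuri--Wilson bound \cite{RW} then gives $N\le\binom n3$, a contradiction.

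Hence $c_0=0$, and the inner products are $0,\pm\alpha$ with $\alpha^2=3n-8$. Since $L_2=1-n^2/\alpha^2$ is an integer, $\alpha$ divides $n$ and therefore $8$. So $n=24$, and $\F\cup-\F$ has $4096$ words and minimum distance $8$. Such a code is isometric to the extended Golay code \cite{DG}.

\medskip\noindent\textbf{Case 2:} $\varnothing\ne Z\subseteq\{0,1\}$.
By Lemma \ref{dual}, for each $j$ some $w\ne0$ has $\epsilon_j\hat w=0$. Then $\lambda\|w\|^2=c_1\|\hat w_{\le2}\|^2$, so $c_1>0$. As $c_1=c_2>0$ is excluded, $Z=\{0\}$. By \eqref{key}, these $w$ form an $x_j$-invariant subspace of the span of $1$ and $x_j$. After sign changes it contains the nonzero function $1+x_j$, for every $j$.

It follows that $\hat\one[T+j]=-\hat\one[T]$ for $1\le|T|\le3$ and $j\notin T$. So $\hat\one[T]=t(-1)^{|T|}$ for $1\le|T|\le4$, where $t\ne0$ by Lemma \ref{design}. Put $y=(-1,\ldots,-1)$. Applying \eqref{key} to $1+x_j$ and to $\one$ gives
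\[
\lambda=c_0(N-t)=c_0(N-t)+tP(\langle x,y\rangle)\qquad(x\in\F).
\]
Thus $\F\cup\{y\}$ is a larger $3$-distance set, which is impossible.

\medskip\noindent\textbf{Case 3:} $2\in Z$, that is, $c_2=1$.
The distance sum $3(n+1)/2$ is even, so $n\equiv3\pmod4$ and $n\ge27$. The numbers $\beta_i=n+1-2d_i$ are multiples of $4$ with sum zero. Comparing coefficients of $P$ gives
\[
\beta_1^2+\beta_1\beta_2+\beta_2^2=3n+1-6c_1,\qquad\beta_1\beta_2\beta_3=-6e_0 .
\]
Reduction modulo $4$ and $3$ shows that $6c_1\equiv2\pmod4$ and $6c_1\ne2$. Since $c_1\neq1$, either $c_1\ge5/3$ or $c_1\le-1/3$.

We use the trace estimate of \cite[Section 4]{DHY}. On $\one^\perp$, the form $\|\hat w_1\|^2$ has rank at most $n$ and trace $\frac2N\sum_{x,y}d(x,y)\ge2(N-1)d_1$. Since $\lambda=\frac43d_1d_2d_3$, a top eigenvector $w$ has $\hat w_1\ne0$ and, by \eqref{key},
\begin{equation}\label{trace}
\|\hat w_2\|^2+\|\hat w_3\|^2\le(\tau-c_1)\|\hat w_1\|^2,\qquad\tau=\frac{2nd_2d_3}{3(N-1)} .
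\end{equation}
If $c_1\ge5/3$, then $\beta_1^2\le4(n-3)$, so $d_2+d_3\le n+1+\sqrt{n-3}$. For $n\ge27$ this gives $\tau<5/3$, contradicting \eqref{trace}. The next section excludes $c_1\le-1/3$.
\end{proof}

\section{The last case: $s=3$, $c_2=1$ and $c_1\le-1/3$}\label{last}

\begin{lemma}\label{hyper}
$\F$ does not lie in an affine hyperplane.
\end{lemma}
\begin{proof}
Otherwise, say, $x_1=\ell(x_2,\ldots,x_n)$ on $\F$ with $\ell$ affine. The $N$ monomials of degree at most $3$ in $x_2,\ldots,x_n$ then form a basis of $\mathbb R^\F$. So $\ell^2=1$ on the whole cube, and $\ell$ is $\pm1$ or $\pm x_j$. Write $P(\langle x,y\rangle)=\sum k_T\chi_T(x)\chi_T(y)$ in this basis. In either case both $1$ and $2$ occur among the $k_T$, contrary to the observation after Lemma \ref{design}.
\end{proof}

Let $U=\{u\in\mathbb R^\F:\hat u_1=\hat u_3=0\}$ and $V=\I\cap(W_1\oplus W_3)$. Since $N=n+\binom n3$, we have $\dim U=\dim V$. We recall what is proved in \cite[Section 6 and Appendix A]{DHY}, writing $\partial_x$ for a directional derivative.

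There are an injective linear map $u\mapsto Q_u$ from $U$ to the symmetric $n\times n$ matrices, linear maps $T_i:U\to V$ with $(T_iu)_3=-6\partial_i\hat u_4$, and a symmetric form $g$ on $V$ with $g(T_iu,T_jv)=g(T_ju,T_iv)$. For a suitable combination $T=\sum a_iT_i$, put
\[
K=\{u\in U:g(Tu,\cdot)=0\},\qquad Y=\sum_{u\in K}\operatorname{im}Q_u .
\]
Then $\dim U-\dim K\le\dim V-\dim Y$. For $u,v\in K$, the space $\ker Q_u$ is invariant under $Q_v$, and
\begin{equation}\label{gram}
\langle\partial_x\hat u_4,\partial_y\hat v_4\rangle=c\,\langle Q_ux,Q_vy\rangle\qquad(x,y\in\mathbb R^n)
\end{equation}
with a constant $c>0$.

The next proof combines Cartan's argument for flat bilinear forms (see \cite{Moore}) with the commutativity of Harrison's centre of a form \cite{Harrison}.

\begin{lemma}\label{Uzero}
$U=0$.
\end{lemma}
\begin{proof}
The derivatives of a nonzero multilinear quartic span a space of dimension at least $4$, as one sees by restricting to the variables of one monomial.

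Suppose $K\ne0$. Split $Y$ orthogonally into minimal subspaces $Y_j$ invariant under all $Q_u$ with $u\in K$. On $Y_j$ each $Q_u$ is zero or invertible, so these restrictions form a space of dimension at most $\dim Y_j$. Since $\dim K\ge\dim Y$, the space $K_1=\{u\in K:\operatorname{im}Q_u\subseteq Y_1\}$ has dimension $\dim Y_1$. Fix a nonzero $u\in K_1$. By \eqref{gram}, the polarization $\Theta$ of $\hat u_4$ is nondegenerate on $Y_1$, and $\dim Y_1\ge4$.

For $v\in K_1$ put $A=Q_u^{-1}Q_v$ on $Y_1$. By \eqref{gram}, $\partial_x\hat v_4=\partial_{Ax}\hat u_4$, so $A$ can be moved from any argument of $\Theta$ to any other. For two such maps,
\[
\Theta(AA'x,y,z,t)=\Theta(x,Ay,A'z,t)=\Theta(A'Ax,y,z,t).
\]
So these maps commute and have a common complex eigenvector. Its eigenvalue is an injective real-linear map $K_1\to\mathbb C$, contradicting $\dim K_1\ge4$.

Hence $K=0$, so $T$ is bijective and $g$ is nondegenerate. The symmetry relation shows that the maps $T^{-1}T_i$ are self-adjoint for $g(T\cdot,T\cdot)$, and then that they commute. If $U\ne0$, take a common complex eigenvector $u$. All $\partial_i\hat u_4$ are proportional, so $\hat u_4=0$. Then $Tu$ is a nonzero linear form vanishing on $\F$, contrary to Lemma \ref{hyper}.
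\end{proof}

By Lemma \ref{Uzero}, $\mathbb R^\F$ has a basis $w^S$, indexed by $|S|\in\{1,3\}$, with $\hat w^S_1+\hat w^S_3=\chi_S$. Put $R(S,T)=\hat w^S[T]$ for $|T|\in\{0,2,4\}$. Let $\epsilon_j(S)$ be the eigenvalue of $\epsilon_j$ on $\chi_S$. The second equation in \eqref{iso} reads
\begin{equation}\label{hankel}
\epsilon_j(S)R(S',S+j)=\epsilon_j(S')R(S,S'+j).
\end{equation}
Taking $S'=\{j\}\subset S$ gives $e_0R(S,\varnothing)=0$ for $|S|=3$. If $e_0\ne0$, then $\binom n3$ basis vectors are orthogonal to $1,x_1,\ldots,x_n$. These $n+1$ functions are then dependent, contrary to Lemma \ref{hyper}. So $e_0=0$, and $\epsilon_j(S)=0$ exactly when $j\in S$.

Now \eqref{hankel} shows that $R(S,T)=0$ if $S$ meets $T$. It also shows that for disjoint $S,T$ with $|T|=2$, the value $R(S,T)$ depends only on $S\cup T$, and that $R(i,S+k)=e_1R(S,ik)$ for $|S|=3$ and $k\notin S\cup\{i\}$. Write $\rho_{ijk}=R(i,jk)$, with value $0$ for repeated indices. Let $\rho_i=R(i,\cdot)\in W_2$, and let $M$ be the matrix $(R(S,T))_{|S|=3,|T|=2}$. For $i,j\ne k$, the equation $\langle\epsilon_k\hat w^i,\hat w^j\rangle=0$ becomes
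\begin{equation}\label{rho}
\sum_l\rho_{ikl}\rho_{jkl}=\delta_{ij}+|e_1|(M^TM)_{ik,jk}.
\end{equation}
In particular, any two indices $j,k$ have an $l$ with $\rho_{jkl}\ne0$.

Multiplication by $x_j$ preserves the span of the $w^S$ with $j\in S$. Its matrix there is $(R(T+j,T'))$, where $T,T'$ avoid $j$ and have size $0$ or $2$. Write this involution as
\[
\begin{pmatrix}t_j&\rho_j^T\\ \nu_j&D_j\end{pmatrix},\qquad D_j=D_j^T .
\]
Squaring shows that $\nu_j\rho_j^T=I-D_j^2$ is symmetric, so $\nu_j=-\kappa_j\rho_j$. Since $R(jkl,\varnothing)=-\kappa_j\rho_{jkl}$, all $\kappa_j$ equal one number $\kappa$. Thus
\[
D_j^2=I+\kappa\rho_j\rho_j^T,\qquad D_j\rho_j=-t_j\rho_j,\qquad t_j^2=1+\kappa\|\rho_j\|^2 .
\]
Summing over $j$ gives $3M^TM=(n-2)I+\kappa\sum_j\rho_j\rho_j^T$. Substituting in \eqref{rho}, we find
\[
\sum_l\rho_{ikl}\rho_{jkl}=\sigma\delta_{ij},\qquad\text{where }\sigma=1+\frac{|e_1|}3(n-2+\kappa\sigma).
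\]
So the $\rho_j$ are orthogonal with squared norm $(n-1)\sigma/2$. From $t_j^2\ge0$ we get $\kappa\sigma\ge-2/(n-1)$.

The row of $M$ indexed by $\{i,j,k\}$ has squared norm $1+\kappa\rho_{ijk}^2$. Its inner product with $\rho_k$ is $-t_k\rho_{ijk}$, so its projection on $\rho_k$ has squared norm at least $\kappa\rho_{ijk}^2$. The same holds for $\rho_i$ and $\rho_j$. Bessel's inequality gives $2\kappa\rho_{ijk}^2\le1$, and summing over $j$ gives $\kappa\sigma\le(n-2)/2$.

Finally, $e_0=0$ gives $d_2=(n+1)/2$. So $\tau<7/3$ in \eqref{trace}, and $\tau-c_1\le2|e_1|$. For the function $w$ in \eqref{trace} we have $\sum_i\hat w[i]\rho_i=\hat w_2-M^T\hat w_3$. With $\kappa_+=\max(\kappa,0)$, the Cauchy--Schwarz inequality yields
\[
\frac{(n-1)\sigma}2\le2|e_1|(1+\|M\|^2)\le\frac{2|e_1|}3\Bigl(n+1+\frac{(n-1)\kappa_+\sigma}2\Bigr).
\]
Using the formula for $\sigma$ on the left, we obtain
\[
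n-2<\frac{4(n+1)}{n-1}+|\kappa|\sigma<5+\frac{n-2}2 .
\]
This is false for $n\ge27$, which completes the proof of Theorem \ref{dich}.\qed

\section{Concluding remarks}\label{end}

For $s\ge4$ our threshold $n_0(s)$ is ineffective, because it rests on the theorems of Schmidt and Siegel. So we do not obtain the polynomial threshold asked for in \cite[Question 7.4]{DHY}. Nor do we obtain the proportional gap of \cite[Question 7.2]{DHY}: we show that every other distance set gives a smaller family, but not that it loses a constant factor.

The descent isolates the standard family only from order $3$ onwards, so the equality case for two distances is not covered.

\begin{question}
For large $n$, is the standard family the only $2$-distance set in $\{-1,1\}^n$ of size $1+\binom n2$, up to isometry?
\end{question}

\end{document}
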